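# Replication is storage-optimal for asynchronous multi-writer registers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $D$-bit register is emulated on $N$ asynchronous servers, of which $f$ may crash. Cadambe, Wang and Lynch (2016) asked whether some algorithm uses $o(f)D$ storage however many writes are concurrent. We prove that none does. With $f$ writers, the servers of every deterministic algorithm must hold $(f+1)(D-N)$ bits, and the constant $f+1$ is optimal. With $\nu\le f$ writers, their total capacity must be at least $\frac{(\nu+1)N}{N-f+\nu}(D-N)$. These bounds allow arbitrary coding, any number of phases, and gossip between servers. We also show that the answer changes if writers can agree on metadata. Coding across writes then helps, and the optimal total space is $\Theta(\sqrt\nu\,D)$.

## 1. Introduction

### 1.1 Previous results

Replication emulates a register with $O(fD)$ bits of storage [2]. Erasure-coded emulations are cheaper when few writes overlap, but their cost grows with the number $\nu$ of concurrent writes. The best lower bounds on this cost known to us are the following.

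- **Unrestricted algorithms.** Cadambe, Wang and Lynch [5, Theorems 4.1 and 5.1] proved a total of $\frac{2N}{N-f+2}D-o(D)$, and $\frac{2N}{N-f+1}D-o(D)$ if servers do not gossip. For $N>2f$, both are below $4D$.
- **Restricted write protocols.** If, among other conditions, a write sends value-dependent messages in only one phase, then [5, Theorem 6.5] gives $\frac{\nu^*N}{N-f+\nu^*-1}D-o(D)$, where $\nu^*=\min(\nu,f+1)$.
- **Restricted codes.** Spiegelman, Cassuto, Chockler and Keidar [11] proved $\Omega(\min(f,\nu)D)$ when every stored block belongs to a single write. They also charge for data held outside the servers.

Question 2 of [5] asks whether, for $f$ proportional to $N$, an algorithm can have cost $o(f)D$ that does not grow with the number of active writes. The later bounds of [3, 13] concern single-writer registers and do not answer it.

### 1.2 New results

Section 2 defines the model. Logarithms are binary, and values come from a set $V$ of size $2^D$.

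**Theorem 1.** Let $1\le\nu\le f<N$, $n=N-f+\nu$ and $B=\binom n\nu$. For every deterministic, lock-free, weakly regular register with $\nu$ writers, and every set $P$ of $n$ servers, there is a reachable configuration in which the servers of $P$ together hold at least
$$(\nu+1)(D-\log B)$$
bits. Consequently, if server $p$ has state set $S_p$, then
$$\sum_{p=1}^N\log|S_p|\ \ge\ \frac{(\nu+1)N}{N-f+\nu}\,(D-N).\tag{1}$$

Taking $\nu=f$ answers Question 2 negatively. The theorem removes the restrictions of both [5] and [11], and it charges nothing for clients or channels. When $N-f>1$, its coefficient is larger than the restricted bound of [5] for the same $\nu$. For $\nu=1$, it removes the loss that [5] incurs for gossip.

Put $\kappa=n/(\nu+1)$. The coefficient in (1) equals $\nu+1+(f-\nu)/\kappa$.

**Theorem 2.** Let $N>2f$ and $1\le\nu\le f$. There is a lock-free atomic register for $\nu$ writers whose servers store
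$$\Big(\nu+1+\frac{f-\nu}{\lfloor\kappa\rfloor}\Big)D+O(N\log N)$$
bits in total, plus at most two timestamps each. For any number of writers, $(f+1)D$ bits plus these timestamps suffice.

Thus the optimal coefficient of $D$ is exactly $f+1$ for $f$ or more writers. For fewer writers, it is determined up to the rounding of $\kappa$.

The last result adds a *coordinator*, an object that never crashes and therefore provides consensus. Here *total space* counts the servers, the coordinator, and the writers' working memory and messages.

**Theorem 3.** Suppose that there is a coordinator, $f\ge1$, $N\ge5f$, and there are $\nu$ writers.

(a) There is a lock-free atomic register with wait-free writes whose total space after $W$ writes is $O(\sqrt\nu\,D)+\mathrm{poly}(f,\nu)\log(W+2)$. Its coordinator holds only metadata.

(b) Every deterministic, lock-free, weakly regular register needs total space at least $\frac12\lfloor\sqrt\nu\rfloor(D-2\log\nu-1)$.

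The adversary of [11] stops only objects that hold data, so a metadata coordinator does not affect their argument. Part (a) shows that their restriction on codes cannot be removed in that setting. It also shows that a proof of Theorem 1 must exploit the absence of agreement.

### 1.3 Origin of the ideas

We use two ideas from Ali and Cadambe's work on multi-version codes [1].

Their converse, which extends that of Wang and Cadambe [12], finds nearly identical system states that decode to different versions, and then counts the possible tuples of versions. In that model, a server's content is a function of the versions it received, and the states are found by changing one server at a time. An interactive protocol has no such structure. We find the states with Sperner's lemma, in the spirit of the impossibility proofs for set agreement [4, 7, 10]. A rounding argument then removes the information hidden in channels without losing anything in the constant.

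Their construction stores linear hashes and uses non-unique decoding: the decoder needs one version and may leave the others undetermined. Theorem 3(a) applies this idea to a single hash of all the concurrent values.

## 2. Model

The processes are $N$ servers and some clients, which are writers or readers. Every pair is joined by reliable asynchronous FIFO channels. Each process is a deterministic state machine. A *step* is one of the following:

- the invocation of an operation at a client that has none pending;
- the receipt of a message;
- the execution of one of the process's finitely many *tasks*, which may do nothing. Every process has at least one task.

A step may change the state, send finitely many messages, and return from an operation. We assume:

- **(M1)** Only task steps send messages to servers, and each sends at most one such message.
- **(M2)** No message is sent to a reader before its first invocation.

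(M1) holds in the usual automaton model, where each send is a separate action. It also covers the read-modify-write objects of [11], which answer a client in the step that receives its request.

Some assumption like (M2) is unavoidable, because otherwise all data could be parked at the reader. It can be replaced by the assumption that there are infinitely many readers. The proof invokes a read only after one of finitely many finite executions, so it can then use a reader addressed in none of them.

An infinite execution is *fair*, with set $K$ of *correct* processes, if:

- at most $f$ servers lie outside $K$;
- processes outside $K$ take finitely many steps;
- every task of every process in $K$ is executed infinitely often;
- every message sent to a process in $K$ is received, even if its sender is outside $K$.

FIFO order and delivery from crashed senders only strengthen the lower bound. We use the following consequences of weak regularity and lock-freedom.

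- **(Reg)** A read returns the argument of a write $w$ invoked before the read returns. No write both starts after $w$ returns and returns before the read starts. The initial value counts as a write that precedes everything.
- **(Live)** In a fair execution, whenever a correct client has a pending operation, some operation returns later.

Theorem 1 needs these only in executions with at most $\nu+1$ writes and one read. It does not cover randomized algorithms that terminate only with probability one.

The number of bits in state $s$ of server $p$ may be measured by any function $|s|_p$ with $\sum_s2^{-|s|_p}\le1$. Examples are the constant $\log|S_p|$, as in [5], and the length in any prefix-free encoding. For any set of servers, at most $2^S$ vectors of states have total size at most $S$.

## 3. Proof of Theorem 1

Fix $P$ and a reader. Let $Q\subseteq P$ have size $N-f$, and let $s_Q$ be a vector of states for $Q$. Start $Q$ in these states and the reader in its initial state, with all their incoming channels empty. Invoke a read, and run only these processes under a fixed fair schedule. Let $\mathrm{Dec}(Q,s_Q)$ be the value returned, if there is one.

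**Proposition 4.** For every $x=(x_0,\dots,x_\nu)\in V^{\nu+1}$, there are a reachable configuration with server states $s$, and sets $Q_0,\dots,Q_\nu\subseteq P$ of size $N-f$, such that $\mathrm{Dec}(Q_j,s_{Q_j})=x_j$ for all $j$.

*Deduction of Theorem 1.* The tuple $x$ is determined by $(s_P,Q_0,\dots,Q_\nu)$. If $S$ is the largest total size of the vectors $s_P$ obtained, then
$$|V|^{\nu+1}\le2^SB^{\nu+1}.$$
This is the first claim. For (1), take $|s|_p=\log|S_p|$, average over all $P$, and use $B\le2^N$. ∎

If $x$ is promised to lie in a set $\mathcal A$, the same count gives $S\ge\log|\mathcal A|-(\nu+1)\log B$. So the zero-error converse of [1] for correlated versions extends to arbitrary protocols, with $c=N-f$.

We now prove Proposition 4. Fix $x$ and writers $w_1,\dots,w_\nu$. The $f-\nu$ servers outside $P$ never take a step. First let $w_1$ write $x_0$, running $P\cup\{w_1\}$ fairly until the write returns. Call this finite execution $\alpha$. Afterwards, each $w_j$ may invoke a *new write*, with argument $x_j$.

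### 3.1 Events and runs

Add a fictitious process $w_0$, whose steps do nothing, and put $\Pi=P\cup\{w_0,\dots,w_\nu\}$. Give each *slot* $t=1,2,\dots$ an owner and an action, as follows.

- For $0\le j\le\nu$, slot $j+1$ is owned by $w_j$. Its action is to invoke the new write, or to do nothing if $j=0$.
- The later slots cycle through all pairs consisting of a process in $\Pi$ and one of its tasks.

Define events and runs by recursion on slots. An *event* is a pair $e=(t,H)$. Its *past* $H$ is a run that uses only slots below $t$ and has an event in every earlier slot of the owner of $t$. A *run* is a set of events that has at most one event in each slot and includes the past of each of its events.

There are finitely many events for each slot. In any run, the events of a process fill an initial segment of its slots.

A run $R$ defines an execution $E(R)$. After $\alpha$, perform the events in slot order. At $(t,H)$, the owner first receives, in order of sending, all its not yet received messages that were sent in $\alpha$ or by events of $H$. It then performs the action of slot $t$. This respects FIFO order, because $H$ contains an initial segment of each sender's events.

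By induction on slots, what happens at an event depends only on that event, and not on the run containing it. By (M1), an event sends at most one message to a server. That server, if there is one, is the event's *target*.

A process is *late in $R$ at time $t$* if one of its slots $\le t$ has no event in $R$. For $t\ge\nu+1$, call $R$ *$t$-good* if:

1. it uses only slots $\le t$;
2. at most $\nu$ processes are late in $R$ at time $t$;
3. for every $(u,H)\in R$ with $u>\nu+1$, at most $\nu$ processes are late in $H$ at time $u-1$.

### 3.2 Long good runs complete a write

**Lemma 5.** There is $T\ge\nu+1$ such that a new write returns in every $T$-good run that has no event of $w_0$.

*Proof.* Suppose not. For $t>\nu+1$, deleting slot $t$ from a $t$-good run leaves a $(t-1)$-good run. König's lemma therefore gives a run $R$ all of whose truncations are good, in which $w_0$ has no event and no new write returns. We extract a fair execution from it, by a device familiar from iterated models [9].

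Let $I$ be the set of processes with infinitely many events in $R$. It is nonempty by condition 2. For $z\in I$, let $\mathrm{In}(z)$ be the set of $p\in I$ such that every event of $p$ lies in the past of some event of $z$. Then $z\in\mathrm{In}(z)$, and $p\in\mathrm{In}(z)$ implies $\mathrm{In}(p)\subseteq\mathrm{In}(z)$.

By condition 3 and the pigeonhole principle, some fixed set of $|\Pi|-\nu$ processes is not late in the pasts of infinitely many events of $z$. Hence $|\mathrm{In}(z)|\ge|\Pi|-\nu$.

Choose $z$ so that $K=\mathrm{In}(z)$ is minimal. Then $\mathrm{In}(p)=K$ for every $p\in K$. Let $R'$ be the union of the pasts of the events of $z$. It is a run, and it contains all events of $R$ owned by processes in $K$.

A process with infinitely many events in $R'$ has all its events there, and so belongs to $K$. Moreover, $z\in\mathrm{In}(p)$ for each $p\in K$, so every event of $R'$ lies in the past of an event of $p$. Thus every message sent to $p$ in $E(R')$ is received.

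Since $w_0\notin K$, at most $\nu-1$ other members of $\Pi$ lie outside $K$. So $K$ contains a real writer, and at most $(f-\nu)+(\nu-1)<f$ servers lie outside $K$. Hence $E(R')$ is fair. By (Live), a new write returns in $R'\subseteq R$, a contradiction. ∎

### 3.3 A triangulation by runs

Let $\Delta=\{y\in\mathbb R_{\ge0}^{\nu+1}:y_0+\dots+y_\nu=1\}$.

**Lemma 6.** For each $t\ge\nu+1$, there is a triangulation of $\Delta$ with a $t$-good run $R_v$ at each vertex $v$, such that:

(a) for every simplex $\sigma$, the union $U_\sigma=\bigcup_{v\in\sigma}R_v$ is a run;

(b) $R_v$ has an event of $w_j$ only if $v_j>0$.

*Proof.* For $t=\nu+1$, take $\Delta$ itself and give corner $j$ the run $\{(j+1,\emptyset)\}$. The late processes are the $w_i$ with $i\ne j$.

To pass from $t$ to $t+1$, let $p$ own slot $t+1$. Call a simplex $\sigma$ *active* if all runs $R_v$ with $v\in\sigma$ have the same set $L$ of late processes at time $t$, and $p\notin L$. In that case, let $H_\sigma$ consist of the events of $U_\sigma$ owned by processes outside $L$, together with their pasts.

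Every $R_v$ with $v\in\sigma$ fills all slots $\le t$ of the processes outside $L$. By (a), they fill these slots with the same events. Therefore
$$H_\sigma=H_{\{v\}}\quad\text{for all }v\in\sigma.\tag{2}$$
Only members of $L$ are late in $H_\sigma$ at time $t$. So $(t+1,H_\sigma)$ is an event, and it satisfies condition 3.

Take the barycentric subdivision. Give the barycenter of $\sigma$ the run $U_\sigma$, with $(t+1,H_\sigma)$ added if $\sigma$ is active.

We check condition 2. If all vertices of $\sigma$ have the same late set $L$, then the new run has late set $L$ at time $t+1$. Otherwise, the late set of $U_\sigma$ at time $t$ lies in the intersection of two distinct sets of size at most $\nu$. It then has at most $\nu-1$ members, and only $p$ can join it.

A simplex of the subdivision corresponds to a chain $\sigma_0\subset\dots\subset\sigma_d$. The union of its runs is $U_{\sigma_d}$ together with the added events. These events coincide, by (2) applied to a vertex of $\sigma_0$. This proves (a).

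Finally, an event of $w_j$ is added only if $w_j$ is not late, and so already has an event. Coordinate $j$ of a barycenter is positive whenever it is positive at one of the vertices. This proves (b). ∎

Apply Lemma 6 with $t=T$. Subdivide barycentrically once more, giving the barycenter of $\sigma$ the $T$-good run $U_\sigma$. Call the result $\mathcal T$. It satisfies (b), and *the runs on each of its simplices are nested*.

### 3.4 Rounding

Write $y\in\Delta$ as $\sum_v\lambda_vv$, where $v$ ranges over the vertices of the smallest simplex of $\mathcal T$ containing $y$. For an event $e=(t,H)$ with $t\le T$, put
$$\mu_y(e)=\sum_{v:\,e\in R_v}\lambda_v,\qquad\theta(e)=\frac t{T+1}.$$
Each $\mu_y(e)$ is continuous in $y$. Define
$$R(y)=\{e:\mu_y(e)\ge\theta(e)\}.$$

This set lies between the smallest and the largest of the nested runs $R_v$. If $e'$ is in the past of $e$, then $\mu_y(e')\ge\mu_y(e)$ and $\theta(e')<\theta(e)$. So $R(y)$ is a run.

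Put $\eta=1/(2T+2)$, and call $e$ *critical at $y$* if $|\mu_y(e)-\theta(e)|<\eta$.

At most $\nu$ events are critical at $y$. Indeed, a critical event has $0<\mu_y(e)<1$. Since the runs are nested, $\mu_y$ takes at most $\nu$ values in $(0,1)$. Each such value is at distance less than $\eta$ from the threshold of at most one slot. Each slot has at most one event with $\mu_y(e)>0$.

For each critical event, *exclude* at most one process:

- its owner, if the event is not in $R(y)$;
- its target, if the event is in $R(y)$ and has one.

Choose a set $Q(y)\subseteq P$ of $n-\nu=N-f$ servers, none of them excluded.

Extend $E(R(y))$ by delivering to every server of $P$ all its pending messages, in order of sending. By (M1), no message to a server of $P$ then remains in transit. Let $s(y)$ be the resulting vector of server states. Its entry $s_p(y)$ depends only on the events of $R(y)$ whose owner or target is $p$.

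**Lemma 7.** Suppose that $|\mu_y(e)-\mu_{y'}(e)|<\eta$ for every $e$.

(a) If $e\in R(y)\setminus R(y')$, then $e$ has no target in $Q(y)$, and its owner is not in $Q(y')$.

(b) If $p\in Q(y)\cap Q(y')$, then $s_p(y)=s_p(y')$.

*Proof.* In (a), we have $\mu_y(e)\ge\theta(e)>\mu_{y'}(e)$. So $e$ is critical at both points, and the exclusion rule gives the claim. For (b), apply (a) in both directions. It shows that $p$ is neither the owner nor the target of any event on which the two runs differ. ∎

### 3.5 One configuration that determines all the values

After the execution defining $s(y)$, invoke a read and run only $Q(y)$ and the reader, as in the definition of Dec. Their incoming channels start empty, by the deliveries above and (M2). The execution is fair, so the read returns $\mathrm{Dec}(Q(y),s(y)_{Q(y)})$.

The write of $x_0$ precedes the read. So (Reg) attributes the result to one of our $\nu+1$ writes. Label $y$ with the index $j$ of such a write.

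We claim that label $j$ requires $y_j>0$.

- If $j\ge1$ and $y_j=0$, then by Lemma 6(b) the new write of $w_j$ is not invoked in $R(y)$.
- If $y_0=0$, then $R(y)$ contains a $T$-good run with no event of $w_0$. By Lemma 5, a new write returns before the read starts. So (Reg) rules out the write of $x_0$.

Subdivide $\mathcal T$ so finely that each of the finitely many functions $y\mapsto\mu_y(e)$ varies by less than $\eta$ on every simplex. Sperner's lemma states that if the vertices of a triangulation of $\Delta$ are labeled so that label $j$ occurs only where $y_j>0$, then some simplex carries all $\nu+1$ labels. Let $y^0,\dots,y^\nu$ be the vertices of such a simplex, with $y^j$ labeled $j$. Put $Q_j=Q(y^j)$.

These points lie in one simplex of $\mathcal T$, so $R^*=\bigcup_jR(y^j)$ is a run. By Lemma 7(a), a server in $Q_j$ owns the same events in $R^*$ as in $R(y^j)$.

Execute $E(R^*)$. For each $p\in\bigcup_jQ_j$, choose $j$ with $p\in Q_j$. Deliver to $p$, in order of sending, its pending messages that were sent in $\alpha$ or by events of $R(y^j)$. This respects FIFO order and affects no other server. It leaves $p$ in state $s_p(y^j)$, which by Lemma 7(b) does not depend on the choice of $j$.

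The resulting server states $s$ satisfy $\mathrm{Dec}(Q_j,s_{Q_j})=x_j$ for every $j$. This proves Proposition 4, and hence Theorem 1. ∎

## 4. Proof of Theorem 2

The algorithm combines known ingredients: the quorums of [2], the separation of data from metadata [6], and the keep-the-latest code of [12, 14].

Put $k=\lfloor\kappa\rfloor$ and $m=k(\nu+1)+f-\nu\le N$. Designate $m$ *data servers*, and fix an $(m,k)$ Reed–Solomon code with symbols of $D/k+O(\log N)$ bits. A *tag* is a pair (integer, writer name), ordered lexicographically.

Each data server keeps the symbol with the highest tag it has received, together with that tag. Every server keeps the highest tag announced to it. Initially, all of these describe the initial value. The storage is as claimed. Clients use two procedures.

- **query:** collect the announced tags of $N-f$ servers, and return the largest.
- **put$(t,v)$:** send each data server its symbol of $v$ with tag $t$, without waiting for replies. Then announce $t$ to all servers, and wait for $N-f$ acknowledgments.

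A write queries, forms a larger tag with its own name, and puts its value. A read queries and obtains $t$. It polls each data server repeatedly until $k$ of them have supplied symbols with a common tag $t'\ge t$. It decodes $v$, performs put$(t',v)$, and returns $v$.

*Atomicity.* Give each operation the tag it puts. Distinct writes have distinct tags. Any two sets of $N-f$ servers intersect. So an operation that starts after another returns has a tag at least as large, and strictly larger if it is a write. Ordering operations by tag, with each write before the reads of its tag and those reads in order of return, gives a linearization.

*Liveness.* Writes by correct clients always return. So it suffices to show that reads by correct clients return when there are finitely many writes.

Let $t^\circ$ be the largest tag for which some put sends all its symbols, or the initial tag if there is none. Every announced tag is at most $t^\circ$. Each correct data server eventually holds a fixed tag that is at least $t^\circ$. A tag above $t^\circ$ belongs to the last write of a crashed writer, so there are at most $\nu$ such tags.

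At least $m-f=(k-1)(\nu+1)+1$ data servers are correct. Hence $k$ of them eventually hold the same tag, and the read returns.

For $k=1$ and $m=f+1$, one correct data server suffices, whatever the number of writers. ∎

This algorithm uses the delivery of messages from crashed senders. Without that guarantee, the $2f+1$ replicas of [2] are still within a factor of two of Theorem 1 at $\nu=f$.

## 5. Proof of Theorem 3

In this section, the servers and the coordinator are read-modify-write objects. Each handles a request and answers it in one step, and does nothing else.

An invocation only activates the writer and gives it read-only access to the argument. The *memory* consists of the object states, the writers' working memories, and the writers' pending requests and responses. Total space is the size of the memory under a prefix-free encoding. Readers are not charged.

### 5.1 The algorithm

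**Codes.** Let $q$ be the least power of two with $q\ge\max(2,\sqrt\nu)$. Assign distinct lines $\Lambda_1,\dots,\Lambda_\nu$ of the plane $\mathbb F_q^2$ to the writers, as in the superimposed codes of [8]. Each line has $q$ points, and two lines share at most one.

Split each of $5f$ servers into $\nu$ *shards*. A $(5f\nu,f\nu)$ Reed–Solomon code gives each shard one *symbol* of a value. A $(q,q/2)$ Reed–Solomon code turns a symbol $y$ into $q$ *cells*. After padding, a cell has $2D/(f\nu q)+O(\log(f\nu q))$ bits. Let $c_i(y)$ be the array indexed by $\mathbb F_q^2$ that has these cells on $\Lambda_i$ and zeros elsewhere.

A shard's *sketch* is the XOR of the arrays $c_i(y_i)$ over a recorded set of *depositors* $i$. The *trap* of a depositor $g$ is the restriction of the sketch to $\Lambda_g$. We call $g$ its *owner*, and record the other depositors as its *maskers*. A masker can later subtract its contribution.

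A trap is *open* if it has at most $q/2$ maskers. Each masker affects at most one cell, at a known position. So an open trap determines its owner's symbol.

**Coordinator.** It holds a triple $(h,d,g)$:

- $h$ is the current *epoch*, initially 1;
- $d$ is the round committed in epoch $h-1$;
- $g=(g_1,\dots,g_{r-1})$ lists the winners of the rounds so far in epoch $h$. The current *round* is $r\le8q+1$.

It supports two updates. *Append $i$* extends $g$ by $i$. *Commit $d'$* replaces the triple by $(h+1,d',\text{empty list})$. An update succeeds only if the triple still equals the one the caller last saw. Every access returns the resulting triple.

**Shards.** A shard holds a pair (epoch, round), a sketch, at most one trap for each earlier round of its epoch, and a field *old*. Initially the pair is $(1,1)$, the sketch is empty, and *old* is the shard's symbol of the initial value.

On a request $(h,d,g,i,y)$, with $r=|g|+1$, the shard does the following.

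1. If $(h,r)$ is lexicographically below its pair, it answers *stale* and stops.
2. If $h$ exceeds its epoch, it sets *old* to the symbol in its open trap $d$ of epoch $h-1$, or to $\bot$ if it has no such trap. It discards its sketch and traps, and moves to $(h,r)$.
3. If it is now in a round $r'<r$, it saves the trap of $g_{r'}$ as trap $r'$, provided that $g_{r'}$ is a depositor. In either case it clears the sketch and moves to round $r$.
4. From every trap in which $i$ is a masker, it subtracts the restriction of $c_i(y)$ and removes $i$ as a masker.
5. If $i$ is not a depositor, it adds $c_i(y)$ to the sketch and records $i$.
6. It answers with the indices of its open traps.

**Writes.** Writer $i$ reads the coordinator. The epoch $h$ that it sees is the *epoch of the write*. While the last triple it saw has epoch $h$, it repeats the following two steps. It then returns.

1. Make a *pass*: send each shard the triple, the name $i$, and that shard's symbol of the argument. Keep at most one request outstanding per server. End the pass when all shards of some $4f$ servers have answered, and use only those answers.
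2. If an answer was stale, reread the coordinator. Otherwise, if $r\le8q$, try to append $i$. Otherwise, try to commit a round whose trap was reported open by at least $2f\nu$ shards.

**Reads.** A reader obtains $(h,d)$ from the coordinator and queries all shards. A shard in epoch $h$ answers with *old*. A shard in epoch $h-1$ answers with the symbol in trap $d$, if that trap is open. All other answers are $\bot$. After hearing from all shards of $4f$ servers, the reader decodes if it has $f\nu$ symbols, and otherwise starts again.

### 5.2 Analysis

A write returns only after its epoch is committed. So each writer has at most one write per epoch, and step 4 subtracts exactly what step 5 added. Open traps stay open until the shard leaves the epoch.

**Lemma 8.** After a pass in round $8q+1$ with no stale answer, some round's trap has been reported open by at least $2f\nu$ shards.

*Proof.* Step 4 precedes step 5, so a writer occurs at most once among the depositors and all the masker sets of a shard. A trap that is not open has more than $q/2$ maskers. Hence each shard has at most $2\nu/q\le2q$ such traps.

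For each $r\le8q$, the winner $g_r$ became a round-$r$ depositor at all shards of $4f$ servers. Each of these shards saves trap $r$ when it moves to a later round of the epoch. So at least $3f\nu$ of the $4f\nu$ answering shards hold trap $r$.

Together, the answering shards hold at most $8qf\nu$ traps that are not open. One of the $8q$ rounds accounts for at most $f\nu$ of them, and its trap is open at $2f\nu$ or more shards. ∎

*Writes terminate.* By Lemma 8, the writer's second step is well defined. After each iteration, the writer sees a later triple than the one it used. So a write makes at most $8q+1$ passes.

*Reads terminate when there are finitely many writes.* Suppose that a reader obtains $(h,d)$. For $h>1$, some $2f\nu$ shards reported trap $d$ of epoch $h-1$ open. For $h=1$, all shards start with the required symbol. Each of these shards supplies its symbol unless it has moved beyond epoch $h$, and the reader misses at most $f\nu$ shards. So an attempt fails only if epoch $h$ is committed during it. Each write commits at most once, so the read terminates. Together with the termination of writes, this gives (Live).

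*Atomicity.* If an epoch commits round $d$, its *winning write* is the write of $g_d$ in that epoch. Every write of a committed epoch is invoked before the commit and cannot return until after it. Linearize all these writes at the commit, with the winning write last. Omit the writes of an uncommitted epoch, which have not returned.

Linearize a read at its last access to the coordinator. All the symbols it decodes belong to the winning write of the last epoch committed before that access, or to the initial value if there is none.

*Space.* A shard has $q^2$ cells in its sketch and at most $8q\cdot q$ in its traps. Over all shards, and apart from padding, these occupy at most
$$5f\nu\cdot9q^2\cdot\frac{2D}{f\nu q}=90qD\le180\sqrt\nu\,D$$
bits. The fields *old* take $5D$ bits. There are at most $5f\nu$ outstanding requests, each carrying one symbol, which take another $5D$ bits.

By Horner's rule, a writer computes a symbol from its read-only argument using $O(1)$ symbols of workspace. Padding and metadata take $\mathrm{poly}(f,\nu)\log(W+2)$ bits. This proves Theorem 3(a). ∎

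### 5.3 The lower bound

We may assume that $|V|\ge2\nu$, since otherwise the bound is negative. Choose disjoint sets $V_1,\dots,V_\nu\subseteq V$ that avoid the initial value and have a common size $u\ge|V|/(2\nu)$. Put $k=\lfloor\sqrt\nu\rfloor$. Suppose that the total space never exceeds $S<\frac k2(D-2\log\nu-1)$. Then
$$\binom\nu k2^{2S}<u^k.\tag{3}$$

For $x\in\prod_iV_i$, let each writer $i$ invoke a write of $x_i$ at the start. A memory $M$ is *$x$-reachable* if it can then occur with no further invocations.

In a *move*, a writer processes its available responses and executes each of its tasks once. A move changes only that writer's part of the memory, as a function of that part and of its argument. Let $M^x$ be the result of one move by every writer, starting from $M$. It is $x$-reachable if $M$ is.

A *turn* of a writer is a move followed by the objects' handling of all its pending requests, in a fixed order. This handling does not consult $x$.

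**Choosing the input.** For a set $J$ of $k$ writers, call $x$ *$J$-exposed* if some $x$-reachable $M$ has the following property. There is no $x'\ne x$ that agrees with $x$ outside $J$ and for which $M$ is $x'$-reachable and $M^{x'}=M^x$.

A $J$-exposed $x$ is determined by $M$, $M^x$ and its entries outside $J$. So at most $2^{2S}u^{\nu-k}$ inputs are $J$-exposed. By (3), some $x$ is not $J$-exposed for any $J$. Fix this $x$.

**Witnesses.** Let $M$ be $x$-reachable. A *witness for $j$ at $M$* is an input $x'$ such that:

- $M$ is $x'$-reachable;
- $x'_j\ne x_j$;
- $x'$ differs from $x$ in at most $k$ entries.

The witness is *strong* if also $M^{x'}=M^x$. By the choice of $x$, every set of $k$ writers contains one with a strong witness. So at most $k-1$ writers lack a strong witness.

We schedule turns on input $x$ so that every writer always has a witness. This holds at the start, when the memory does not depend on the input.

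Suppose that it holds at $M$. Choose one witness for each writer that lacks a strong one. Together, these witnesses differ from $x$ in at most $k(k-1)<\nu$ entries. So they all agree with $x$ at some entry $i$. Give writer $i$ a turn. This turn produces the same memory under $x$, under each chosen witness, and under every strong witness. Hence every writer still has a witness.

**The contradiction.** The resulting infinite execution is fair. Its correct processes are all the objects and the writers that take infinitely many turns. By (Live), some write returns.

Stop all writers at the end of that turn, at memory $M$, and run a read. By (Live) and (Reg), it returns $x_j$ for some $j$. Let $x'$ be a witness for $j$ at $M$. Since $M$ is $x'$-reachable, the same read also returns $x_j$ in an execution with input $x'$. But $x_j$ is neither the initial value nor an entry of $x'$. This contradicts (Reg), and proves Theorem 3(b). ∎
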